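\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\begin{document}

\begin{frontmatter}
\title{Modulation instability, completeness of breathers and nonlinear stability of plane waves in the coupled generalized nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic modulations of plane waves of the coupled generalized nonlinear Schr\"odinger (CGNLS) system. The number of components and the Hermitian coupling matrix are arbitrary, and the polarizations of the wave are assumed not to be null. We prove that every solution which comes arbitrarily close to the plane wave is given by an explicit Darboux formula and returns to the plane wave exponentially fast in both time directions. These breathers form a compact set, and every small perturbation of the plane wave stays near this set for all time. It follows that the plane wave is nonlinearly orbitally stable if and only if it has no modulation instability at the given period, threshold and resonant cases included. The four-wave mixing parameter need not be real. An exact solution shows that the criterion fails for null polarizations.
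\end{abstract}

\begin{keyword}
Coupled generalized nonlinear Schr\"odinger system \sep Modulation instability \sep Breathers \sep Orbital stability
\MSC 37K45 \sep 35Q55 \sep 35B35
\end{keyword}
\end{frontmatter}

\section{Introduction}

A rogue wave rises out of a nearly uniform background and then sinks back into it \cite{AAT}. Under periodic boundary conditions the standard model of such an event is the Akhmediev breather of the nonlinear Schr\"odinger (NLS) equation \cite{AK}. Its early stage is the modulation instability (MI) of a plane wave.

Birefringent fibers and multicomponent condensates require several coupled envelopes. An integrable model that includes four-wave mixing is the CGNLS system \cite{WZY},
\begin{equation}\label{cg}
iu_t+u_{xx}+2(u^\dagger Mu)\,u=0,\qquad
u=\begin{pmatrix}p\\ q\end{pmatrix},\quad M=\begin{pmatrix}a&\bar b\\ b&c\end{pmatrix},
\end{equation}
where $a,c$ are real and $b$ is the complex four-wave mixing parameter. We allow $u\in\mathbb C^N$ and any Hermitian matrix $M$, so that the focusing, defocusing and mixed Manakov systems are all included.

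Vishnu Priya and Senthilvelan \cite{VS} constructed breathers and rogue waves of (\ref{cg}), computed the MI gain, and compared the two to obtain evidence for a link between them. A comparison of special solutions with a linearized equation leaves three questions open. Can solutions outside the Darboux families emerge from the background? Can nonlinear resonances destabilize a background that has no MI? When MI is present, do breathers describe the motion for all time?

We answer these questions for modulations of any fixed period. There are no other emerging solutions (Theorem \ref{T1}). Small perturbations stay near the breathers forever (Theorem \ref{T2}). A background without MI is nonlinearly stable (Theorem \ref{T3}). No ansatz, rate of approach or nonresonance condition is assumed.

The proofs use a nonlocal form of the Lax operator, which is self-adjoint for every signature of $M$. For any field with the same Floquet spectrum as the plane wave, we show that the eigenprojection of this operator is a rational function of the quasimomentum. Its poles can lie only at the nonreal roots of the MI dispersion relation, and this forces the field to be a breather.

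Section 2 reviews earlier work. Section 3 sets up the Darboux transformation, and Section 4 proves that it gives all breathers. Section 5 derives the stability criterion and applies it to (\ref{cg}). Section 6 concludes.

\section{Summary of earlier work on (\ref{cg})}

In \cite{VS} both components of the background have the same wave number, and rogue waves and MI are reported to require real $b$. A constant linear change of variables, however, reduces (\ref{cg}) to a system with diagonal $M$ \cite{AZG}. We shall see in Section 5 that the reality of $b$ plays no role.

For the Manakov system, Forest, McLaughlin, Muraki and Wright \cite{FMMW} analysed the instabilities of plane waves, and Forest, Sheu and Wright \cite{FSW} constructed the associated homoclinic orbits. Ling and Zhao \cite{LZ} obtained multi-breathers of the focusing $N$-component system and identified the equation that selects them with the MI dispersion relation. Baronio et al.\ \cite{Bar} related vector rogue waves to baseband MI. The linear problem is studied further in \cite{DLS,AB}, and recent work constructs and excites special vector breathers \cite{Sun,Dong}. For the scalar equation, homoclinic orbits were constructed in \cite{LM}, and finite-gap asymptotics for their recurrence were derived in \cite{GS}. The Floquet spectrum of the defocusing Manakov operator is studied in \cite{Kor}.

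De Bi\`evre and Rota Nodari \cite{DR} proved orbital stability for plane waves of two coupled NLS equations on a circle by the energy--momentum method. That method needs a coercive Hessian, which fast counterflows do not have (Section 5.3). We know of no earlier proof that the vector breathers are complete, that they form a stable set, or that absence of MI suffices for nonlinear stability.

Several of our tools are classical. The transformation in Section 3 is the binary Darboux transformation \cite{MS}, and the operator in Section 4 is the Lax operator of the constrained KP hierarchy \cite{SS}. The idea of proving that an eigenprojection has no real poles and then applying Liouville's theorem comes from the proof of the Motzkin--Taussky theorem in \cite[Ch.~II, \S2]{Kato}. Section 4.3 uses a Gelfand--Levitan type factorization, and the compactness argument of Section 5 is in the style of \cite{CL}.

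\section{Darboux transformation of the CGNLS system}

\subsection{The background}

We consider the plane waves
\begin{equation}\label{bg}
u^0=\sum_{j=1}^r v_j\,e^{i(k_jx+\omega_jt)},\qquad v_j^\dagger Mv_l=\gamma_j\delta_{jl},\qquad \gamma_j\ne0,
\end{equation}
where $1\le r\le N$, the real wave numbers $k_1,\dots,k_r$ are distinct, and
\[
\omega_j=2h-k_j^2,\qquad h=\gamma_1+\dots+\gamma_r .
\]
Complete $v_1,\dots,v_r$ to an $M$-orthogonal basis. For $j>r$ put $\gamma_j=v_j^\dagger Mv_j$, which may vanish. Writing $u=\sum u_jv_j$ turns (\ref{cg}) into
\begin{equation}\label{nls}
iu_{j,t}+u_{j,xx}+2Vu_j=0,\qquad V=\sum_{j=1}^N\gamma_j|u_j|^2 .
\end{equation}
The background has components $u_j^0=e^{i(k_jx+\omega_jt)}$ for $j\le r$ and $u^0_j=0$ for $j>r$.

Fix a period $L>0$ and any real numbers $k_j$ for $j>r$. We use the notation
\[
\kappa=2\pi/L,\quad D=-i\partial_x,\quad e_m=e^{im\kappa x},\quad \langle f,g\rangle=\frac1L\int_0^Lf\bar g\,dx .
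\]
The phase space is
\[
\mathcal H=\{u\in L^2_{\rm loc}:\ u_j(x+L)=e^{ik_jL}u_j(x)\},\qquad \|u\|^2=\sum_j\langle u_j,u_j\rangle .
\]
If all $k_j\in\kappa\mathbb Z$, this is the space of all $L$-periodic fields.

Bourgain \cite{Bou} proved that the periodic cubic NLS equation is globally well posed in $L^2$, with uniqueness in $C_tL^2\cap L^4_{\rm loc}$, continuous dependence on the data and persistence of smoothness. His proof applies to (\ref{nls}) in $\mathcal H$. It uses only the $L^4$ estimate for the linear equation, which is Galilean invariant, and the conservation of the norms $\|u_j\|$. By a solution we always mean one given by this flow.

Let $\mathcal G$ be the group of unitary $r\times r$ matrices that commute with $\diag(\gamma_j)_{j\le r}$ and $\diag(e^{ik_jL})_{j\le r}$. It acts on the first $r$ components and maps solutions to solutions. The \emph{orbit} of the background is
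\[
\mathcal O=\{Gu^0(\cdot,0):G\in\mathcal G\}.
\]
The group $\mathcal G$ consists of the phase rotations alone, unless some pair $j\ne l$ has both $\gamma_j=\gamma_l$ and $k_j-k_l\in\kappa\mathbb Z$. On $\mathcal O$ we have $V\equiv h$.

\subsection{Conserved quantities}

Put $Q_{jl}(u)=\langle u_j,u_l\rangle$ if $k_j-k_l\in\kappa\mathbb Z$, and $Q_{jl}(u)=0$ otherwise. The Hermitian matrix $Q$ is conserved because $V$ is real. As a quadratic form it is weakly lower semicontinuous in $u$. On $\mathcal O$ it equals $Q^0=\diag(1,\dots,1,0,\dots,0)$, with $r$ ones.

The Manakov Lax pair can be written as
\begin{align}
D\varphi&=\lambda\varphi+\sum_j\gamma_ju_j\psi_j,& D\psi_j&=\bar u_j\varphi,\label{lax}\\
\varphi_t&=i(\varphi_{xx}+2V\varphi),& \psi_{j,t}&=\bar u_{j,x}\varphi-\bar u_j\varphi_x.\nonumber
\end{align}
Let $Y(x,\lambda)$ be the fundamental matrix of (\ref{lax}) with $Y(0,\lambda)=1$. Put $E=\diag(1,e^{-ik_1L},\dots,e^{-ik_NL})$ and
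\[
\Delta_u(\lambda,\chi)=\det\big(E^{-1}Y(L,\lambda)-e^{i\chi L}\big).
\]
For smooth solutions $E^{-1}Y(L,\lambda)$ evolves by conjugation, so $\Delta_u$ is conserved.

The function $\Delta_u$ is also \emph{weakly continuous} in $u$. Indeed, if $u^n\rightharpoonup u$, the matrices $Y^n$ are bounded in $H^1(0,L)$. Subsequences converge uniformly, and we may pass to the limit in the integral form of (\ref{lax}). In particular $\Delta_u$ is conserved for all solutions. The substitution $(u,\psi)\mapsto(Gu,\bar G\psi)$ shows that $\Delta_u$ has a single value $\Delta^0$ on $\mathcal O$.

\subsection{Construction of the transformation}

\noindent{\bf Step 1.} On the background, $\varphi=e^{i\chi x}$ gives a solution of (\ref{lax}) with
\[
\lambda=\Lambda(\chi):=\chi-\sum_{j=1}^r\frac{\gamma_j}{\chi-k_j}.
\]
For real $K\ne0$, the equation $\Lambda(\chi+K)=\Lambda(\chi)$ reads
\begin{equation}\label{disp}
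1+\sum_{j=1}^r\frac{\gamma_j}{(\chi-k_j)(\chi+K-k_j)}=0 .
\end{equation}
It has at most $2r$ roots, and all of them are real when $|K|$ is large. To see this, take small fixed circles around the $2r$ points $k_j$ and $k_j-K$. On these circles the sum is $O(1/K)$, and each encloses one simple pole. By the argument principle each encloses exactly one root, which is real by symmetry.

\smallskip
\noindent{\bf Step 2.} For nonreal $\chi$, let $\nu(\chi)$ be its multiplicity as a root of (\ref{disp}), summed over $K\in\kappa\mathbb Z\setminus\{0\}$. Then $\nu(\bar\chi)=\nu(\chi)$, and by Step 1 the space
\[
X=\bigoplus_{\im\chi<0}X_\chi,\qquad X_\chi=\operatorname{span}\{x^le^{i\chi x}:0\le l<\nu(\chi)\},
\]
is finite dimensional. Its elements decay exponentially as $x\to-\infty$.

\smallskip
\noindent{\bf Step 3.} We call a subspace $W\subset X$ \emph{admissible} if it is invariant under the shift $T\phi(x)=\phi(x+L)$ and under
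\[
\Lambda(D)\phi=D\phi-i\sum_{j=1}^r\gamma_je^{ik_jx}\int_{-\infty}^xe^{-ik_jy}\phi(y)\,dy .
\]
If $W$ is admissible, so is $W_t=e^{-itD^2}W$.

\smallskip
\noindent{\bf Step 4.} Let the row vector $\Phi$ be a basis of a subspace $W\subset X$. Define
\begin{equation}\label{DT}
\mathcal D_Wg=g-\Phi\,\Gamma^{-1}\int_{-\infty}^x\Phi^\dagger g\,dy,\qquad
\Gamma=\int_{-\infty}^x\Phi^\dagger\Phi\,dy,
\end{equation}
with $\mathcal D_{\{0\}}=1$. The matrix $\Gamma$ is positive definite, so (\ref{DT}) is never singular. The map $\mathcal D_W$ does not depend on the basis, and it commutes with $T$ if $TW=W$.

We note that $\mathcal D_Wg=0$ if and only if $g\in W$. This holds because the derivative of $\Gamma^{-1}\int_{-\infty}^x\Phi^\dagger g$ equals $\Gamma^{-1}\Phi^\dagger\mathcal D_Wg$.

\smallskip
\noindent{\bf Step 5.} For admissible $W$ and $G\in\mathcal G$ we apply (\ref{DT}) to each component and put
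\begin{equation}\label{br}
u(\cdot,t)=G\,\mathcal D_{W_t}u^0(\cdot,t).
\end{equation}
We call these fields \emph{breathers}, and we denote the set of their values at $t=0$ by $\mathcal B$.

The admissible subspaces form a closed subset of a finite union of Grassmannians. Hence $\mathcal B$ is compact in $\mathcal H$, and indeed in every $C^\ell[0,L]$. It contains $\mathcal O$, and $\mathcal B=\mathcal O$ if $X=\{0\}$.

\begin{proposition}\label{P1}
The field (\ref{br}) is a smooth solution of (\ref{nls}) in $\mathcal H$, and $V=h+\partial_x^2\log\det\Gamma$.
\end{proposition}

\begin{proof}
We may take $G=1$. Let $\mathcal S=i\partial_t+\partial_x^2+2h$, and choose the basis of $W_t$ so that $\mathcal S\Phi=0$. Put $\eta=\Phi\Gamma^{-1}$ and $\rho=\eta\Phi^\dagger=\partial_x\log\det\Gamma$.

Let $g$ be an entry of $\Phi$ or of $u^0$, so that $\mathcal Sg=0$, and let $\mu=\int_{-\infty}^x\Phi^\dagger g$. Then $(i\partial_t+\partial_x^2)\mu=2\Phi_x^\dagger g$, and therefore
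\[
\mathcal S(g-\eta\mu)=-(\mathcal S\eta)\mu-2\rho_xg .
\]
Taking $g=\Phi$ gives $\mathcal S\eta=-2\rho_x\eta$. Taking $g=u_j^0$, with the corresponding column $\mu_j$, now gives $\mathcal Su_j+2\rho_xu_j=0$.

It remains to show that $V=h+\rho_x$. By admissibility $\Lambda(D)\Phi=\Phi Z$ for a constant matrix $Z$. This says that $\Phi_x=i\Phi Z-\xi$, where $\xi=\sum\gamma_ju_j^0\mu_j^\dagger$. Consequently
\[
\Phi^\dagger\Phi+\sum_j\gamma_j\mu_j\mu_j^\dagger=i(\Gamma Z-Z^\dagger\Gamma),
\]
since both sides have the same $x$-derivative and vanish at $-\infty$. Thus
\begin{align*}
V=\sum_j\gamma_j|u_j^0-\eta\mu_j|^2
&=h+(i\Phi Z-\xi)\eta^\dagger+\eta(i\Phi Z-\xi)^\dagger-\rho^2\\
&=h+\Phi_x\eta^\dagger+\eta\Phi_x^\dagger-\rho^2=h+\rho_x. \qedhere
\end{align*}
\end{proof}

\section{Breather solutions of (\ref{cg}) and their completeness}

\subsection{Return to the background}

\begin{proposition}\label{P2}
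For every breather (\ref{br}) there are diagonal unitary matrices $G_\pm$ and a number $\alpha>0$ such that, in every $C^\ell[0,L]$,
\[
u(t)-GG_\pm u^0(t)=O(e^{-\alpha|t|})\qquad\text{as } t\to\pm\infty .
\]
In particular $\Delta_u=\Delta^0$ and $Q(u)=Q^0$ for all $u\in\mathcal B$.
\end{proposition}

\begin{proof}
We treat $t\to+\infty$; the other limit is symmetric. Group the exponents $\chi$ into classes modulo $\kappa$. Since $TW=W$, the space $W$ is the direct sum of its parts in the separate classes, and we work in one class at a time.

On $X_\chi$ the flow $e^{-itD^2}$ grows at the exponential rate $\im\chi^2$. Within a class these rates are distinct, because $\im\chi$ is the same nonzero number while the real parts differ. Let $W_\chi$ consist of the $X_\chi$-components of those elements of $W$ that contain no exponent of larger rate. It is $T$-invariant. On $X_\chi$ the map $e^{-i\chi L}T$ is unipotent with logarithm $iL(D-\chi)$, so $W_\chi$ is also $D$-invariant.

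Put $W_+=\bigoplus W_\chi$. Gaussian elimination gives $W=(1+A)W_+$, where $A$ maps each $W_\chi$ into a sum of spaces $X_{\chi'}$ of smaller rate. Hence
\[
W_t=(1+e^{-itD^2}Ae^{itD^2})W_+
\]
converges exponentially to $W_+$. The right side of (\ref{DT}) depends smoothly on $W$, so it only remains to evaluate $\mathcal D_{W_+}u^0$.

The map $\mathcal D_{W_+}$ commutes with all translations. Thus $\mathcal D_{W_+}e^{ikx}=\theta(k)e^{ikx}$ for $\im k\le0$. Let $\chi_1,\dots,\chi_n$ be the exponents of $W_+$, counted with multiplicity. By (\ref{DT}), $\theta$ is rational with denominator $\prod(k-\bar\chi_l)$, and $\theta(\infty)=1$. It vanishes at the $\chi_l$ with the same multiplicities, because $\mathcal D_{W_+}$ annihilates $W_+$. Therefore
\[
\theta(k)=\prod_{l=1}^n\frac{k-\chi_l}{k-\bar\chi_l},
\]
and $G_+=\diag(\theta(k_j))$ is unitary. The last assertion follows from the conservation and continuity of $\Delta$ and $Q$.
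\end{proof}

The main step of the paper is the converse. We need it with an inequality for $Q$, because only an inequality survives weak limits.

\begin{proposition}\label{P3}
If $u\in\mathcal H$ satisfies $\Delta_u=\Delta^0$ and $Q(u)\le Q^0$, then $u\in\mathcal B$.
\end{proposition}

The proof occupies Sections 4.2 and 4.3. The inequality gives $u_j=0$ for $j>r$ at once.

\subsection{The eigenprojection is rational}

Let $H=L^2(\mathbb R/L\mathbb Z)$, $w_j=e^{-ik_jx}u_j\in H$ and $\Sigma=\bigcup_{j\le N}(k_j+\kappa\mathbb Z)$. For $\chi\in\mathbb C\setminus\Sigma$ define
\[
\mathcal L_\chi=D+\chi-C_\chi,\qquad C_\chi=\sum_{j=1}^r\gamma_j\,w_j(D+\chi-k_j)^{-1}\bar w_j,
\]
on the periodic space $H^1$. The formula
\[
(D+z)^{-1}g(x)=\frac{i}{1-e^{-izL}}\int_0^Le^{-izy}g(x-y)\,dy
\]
shows that $(D+z)^{-1}$ maps $L^1$ to $L^\infty$. Its norm is uniformly bounded when $z$ stays away from $\kappa\mathbb Z$. By density of trigonometric polynomials, it tends strongly to zero as $z\to\infty$ in such a region.

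Hence $C_\chi$ is bounded on $H$. It is meromorphic in $\chi$, with at most simple poles on $\Sigma$ and residues of finite rank. It tends strongly and boundedly to zero as $\chi\to\infty$ in
\[
\Omega=\{\chi:\dist(\chi,\Sigma)>\delta\}.
\]
We fix $\delta$ so small that $\Omega$ contains circles $|\chi|={\rm const}$ of arbitrarily large radius. The operator $\mathcal L_\chi$ has compact resolvent and satisfies
\[
\mathcal L_\chi^*=\mathcal L_{\bar\chi},\qquad \mathcal L_{\chi+m\kappa}=e_{-m}\mathcal L_\chi e_m .
\]

Put $\varphi=e^{i\chi x}f$ in (\ref{lax}) and eliminate the $\psi_j$. This shows that $\lambda$ is an eigenvalue of $\mathcal L_\chi$ exactly when $\Delta_u(\lambda,\chi)=0$. For the background $\mathcal L_\chi=\Lambda(D+\chi)$. Our hypothesis therefore gives
\begin{equation}\label{spec}
\operatorname{spec}\mathcal L_\chi=\{\Lambda_m(\chi):m\in\mathbb Z\},\qquad \Lambda_m(\chi)=\Lambda(\chi+m\kappa).
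\end{equation}

We first construct an eigenfunction. Write $\mathcal L_\chi-\Lambda(\chi)=D-B_\chi$, where $B_\chi=C_\chi+\Lambda(\chi)-\chi$. Let $R$ be the compact self-adjoint operator that inverts $D$ on functions of mean zero and annihilates constants. Then
\[
\|RB_\chi\|=\|B_{\bar\chi}R\|\to0\qquad\text{as }\chi\to\infty\text{ in }\Omega .
\]
We use the meromorphic Fredholm theorem \cite[Thm.~XIII.13]{RS}: if a family of compact operators $A(\chi)$ is meromorphic on a domain, has principal parts of finite rank, and $1-A(\chi)$ is invertible at one point, then $(1-A(\chi))^{-1}$ is meromorphic. Thus
\[
f_\chi=(1-RB_\chi)^{-1}1
\]
is meromorphic on $\mathbb C\setminus\{k_1,\dots,k_r\}$. It has mean $1$, and $f_\chi\to1$ as $\chi\to\infty$ in $\Omega$.

Any $f$ with $Df=B_\chi f$ satisfies $f=\langle f,1\rangle+RB_\chi f$. So $f$ is a multiple of $f_\chi$ whenever $1-RB_\chi$ is invertible. By (\ref{spec}) a nonzero such $f$ exists. Hence $\mathcal L_\chi f_\chi=\Lambda(\chi)f_\chi$ for all $\chi$ outside a countable set. Define the meromorphic family
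\begin{equation}\label{Pi}
\Pi_\chi=\frac{\langle\,\cdot\,,f_{\bar\chi}\rangle f_\chi}{\langle f_\chi,f_{\bar\chi}\rangle},\qquad
\Pi^m_\chi=e_m\Pi_{\chi+m\kappa}e_{-m}.
\end{equation}
The denominator tends to $1$ at infinity in $\Omega$, so it is not identically zero.

We say that a statement holds for \emph{generic} $\chi$ if it holds outside a countable set. For generic $\chi$ the numbers $\Lambda_m(\chi)$ are distinct. Each has a one-dimensional eigenspace that is not orthogonal to the adjoint eigenspace. Each is therefore algebraically simple, with spectral projection $\Pi^m_\chi$. Consequently, for a finite set $J\subset\mathbb Z$ containing $0$,
\begin{equation}\label{lag}
\Pi_\chi=\Theta_\chi\prod_{m\in J\setminus\{0\}}\frac{\mathcal L_\chi\Theta_\chi-\Lambda_m(\chi)}{\Lambda(\chi)-\Lambda_m(\chi)},\qquad \Theta_\chi=\sum_{m\in J}\Pi^m_\chi .
\end{equation}
We now examine every possible singularity $\chi_0$ of $\Pi$.

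\smallskip
\noindent{\bf Case 1: $\chi_0$ is real and is not one of $k_1,\dots,k_r$.} For generic real $\chi$ the projection $\Pi_\chi$ is orthogonal and has norm $1$. Hence $\chi_0$ is not a pole.

\smallskip
\noindent{\bf Case 2: $\chi_0$ is not real.} Take $J=\{m:\Lambda_m(\chi_0)=\Lambda(\chi_0)\}$. By (\ref{spec}), for $\chi$ near $\chi_0$ the operator $\Theta_\chi$ is the Riesz projection of $\mathcal L_\chi$ for a small fixed circle around $\Lambda(\chi_0)$. So $\Theta_\chi$ and $\mathcal L_\chi\Theta_\chi$ are holomorphic at $\chi_0$. By (\ref{lag}), $\Pi$ has a pole of order at most $\nu(\chi_0)$. In particular it has only finitely many nonreal poles.

\smallskip
\noindent{\bf Case 3: $\chi_0=\infty$.} By Cases 1 and 2, $\Pi$ is holomorphic for large $|\chi|$. On the large circles in $\Omega$ it tends to $\langle\cdot,1\rangle1$. By the maximum principle it is holomorphic at infinity, with that value. Since
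\begin{equation}\label{fPi}
f_\chi=\Pi_\chi1/\langle\Pi_\chi1,1\rangle ,
\end{equation}
we obtain $f_\chi=1+O(1/\chi)$ in a full neighbourhood of infinity.

\smallskip
\noindent{\bf Case 4: $\chi_0=k_j$ with $j\le r$.} Take $J=\{m:k_j+m\kappa\in\{k_1,\dots,k_r\}\}$. On a small disc around $k_j$, all $\Pi^m_\chi$ with $m\notin J$ are holomorphic. For fixed integers $n,n'$, Case 3 and (\ref{Pi}) give $\langle\Pi^m_\chi e_n,e_{n'}\rangle=O(m^{-2})$ uniformly on this disc. For generic real $\chi$ the spectral theorem gives $\sum_m\Pi_\chi^m=1$. Hence
\[
\langle\Theta_\chi e_n,e_{n'}\rangle=\delta_{nn'}-\sum_{m\notin J}\langle\Pi^m_\chi e_n,e_{n'}\rangle ,
\]
first for these $\chi$ and then on the punctured disc. The right side is holomorphic at $k_j$.

Both $\Theta_\chi$ and $D\Theta_\chi=\sum_{m\in J}\Lambda_m\Pi_\chi^m+(C_\chi-\chi)\Theta_\chi$ are holomorphic families of bounded operators on the punctured disc. We have just shown that all matrix elements of their negative Laurent coefficients vanish. So both are holomorphic at $k_j$, and $\mathcal L_\chi\Theta_\chi$ has at most a simple pole. By (\ref{lag}), $\Pi$ is meromorphic at $k_j$. The argument of Case 1 then excludes a pole.

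\smallskip
We conclude that $\Pi$ is rational. Its poles are nonreal, and a pole $\zeta$ has order at most $\nu(\zeta)$.

\subsection{Reconstruction of the field}

By (\ref{fPi}), $f_\chi$ is rational. Multiplying by its least monic denominator gives a polynomial $P_\chi=\chi^n+\cdots$ with coefficients in $H^1$, which is nonzero for every $\chi$. Then
\[
\Pi_\chi=\frac{\langle\cdot,P_{\bar\chi}\rangle P_\chi}{\sigma(\chi)},\qquad \sigma(\chi)=\langle P_\chi,P_{\bar\chi}\rangle .
\]
Here $\sigma$ is a monic polynomial of degree $2n$ that is positive on the real axis. The numerator never vanishes, so the zeros of $\sigma$ are the poles of $\Pi$, with the same orders. Factor $\sigma(\chi)=d(\chi)\overline{d(\bar\chi)}$, where $d$ is monic with zeros in the upper half plane. Then
\[
F_\chi:=\frac{P_\chi}{d(\chi)}=1+\sum_{\im\zeta>0}\ \sum_{l=1}^{\nu(\zeta)}\frac{c_{\zeta l}(x)}{(\chi-\zeta)^l},\qquad c_{\zeta l}\in H^1 .
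\]
This function satisfies $\mathcal L_\chi F_\chi=\Lambda(\chi)F_\chi$, and $\|F_\chi\|=1$ for real $\chi$.

\smallskip
\noindent{\bf The space $W$.} Define on $L^2(\mathbb R)$ the bounded operator
\[
\mathcal U=1+\sum_{\zeta,l}c_{\zeta l}(x)(D-\zeta)^{-l},\qquad\text{so that}\quad \mathcal Ue^{i\chi x}=e^{i\chi x}F_\chi\quad(\im\chi\le0).
\]
It commutes with $T$. Its Bloch fibre at a real quasimomentum $\chi$ sends $e_m$ to $e_mF_{\chi+m\kappa}$. For generic $\chi$ these functions are a complete orthonormal set of eigenfunctions of $\mathcal L_\chi$. The fibres are norm continuous in $\chi$, so every fibre is unitary, and so is $\mathcal U$.

Since $\im\zeta>0$, we have $\mathcal Ug(x)=g(x)-\int_{-\infty}^x\mathcal K(x,y)g(y)\,dy$, where
\[
\mathcal K(x,y)=-\sum_{\zeta,l}c_{\zeta l}(x)\frac{i^l(x-y)^{l-1}}{(l-1)!}e^{i\zeta(x-y)} .
\]
For each $x$ the function $\overline{\mathcal K(x,\cdot)}$ lies in $X$. Let $W$ be the span of these functions, and let $\Phi$ be a basis of $W$. Then $\mathcal K(x,y)=\eta(x)\Phi(y)^\dagger$ for a continuous row vector $\eta$.

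The identity $\mathcal K(x+L,y+L)=\mathcal K(x,y)$ shows that $TW=W$. Shifting a finite spanning set by a large multiple of $L$, we also see that the vectors $\eta(x)$ with $x>y$ span the whole row space, for any $y$. For $x>y$ the relation $\mathcal U\mathcal U^*=1$ reads
\[
\eta(x)\Phi(y)^\dagger=\int_{-\infty}^y\mathcal K(x,z)\overline{\mathcal K(y,z)}\,dz=\eta(x)\Gamma(y)\eta(y)^\dagger .
\]
Hence $\eta=\Phi\Gamma^{-1}$, that is, $\mathcal U=\mathcal D_W$.

\smallskip
\noindent{\bf Admissibility.} Let $\mathcal Lg=Dg-i\sum\gamma_ju_j\int_{-\infty}^x\bar u_jg$. For $\im\chi<0$ the eigenvalue equation for $F_\chi$ becomes
\[
\mathcal L\,\mathcal D_We^{i\chi x}=\Lambda(\chi)\mathcal D_We^{i\chi x}.
\]
Differentiating in $\chi$ gives $\mathcal L\mathcal D_W=\mathcal D_W\Lambda(D)$ on $X$. Since $W$ is the kernel of $\mathcal D_W$, it is invariant under $\Lambda(D)$. Thus $W$ is admissible.

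\smallskip
\noindent{\bf The components of $u$.} Put $y_j=\mathcal D_We^{ik_jx}=e^{ik_jx}F_{k_j}$. Let $I\subset\{1,\dots,r\}$ be a class of indices whose wave numbers agree modulo $\kappa$. The functions $y_j$ with $j\in I$ are orthonormal, because the fibres of $\mathcal U$ are unitary. Taking the residue of $\mathcal L_\chi F_\chi=\Lambda(\chi)F_\chi$ at $\chi=k_j$ gives
\[
\sum_{l\in I}\gamma_l\langle y_j,u_l\rangle u_l=\gamma_jy_j\qquad(j\in I).
\]
As $\gamma_j\ne0$, the $u_l$ span the same space as the $y_j$. Write $u_l=\sum_{j\in I}G_{lj}y_j$. The last display then says that
\[
G^\dagger\diag(\gamma_j)\,G=\diag(\gamma_j),
\]
so $|\det G|=1$. On the other hand, $GG^\dagger$ is the block of $Q(u)$ belonging to $I$, so $GG^\dagger\le1$. These two facts force $G$ to be unitary, and then it commutes with $\diag(\gamma_j)$. Collecting the classes, we get $u=G\mathcal D_Wu^0(\cdot,0)$ with $G\in\mathcal G$. This proves Proposition \ref{P3}. \qed

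\subsection{Characterization of the breathers}

\begin{theorem}\label{T1}
Let $u^0$ be a background (\ref{bg}) and let $u$ be a solution in $\mathcal H$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\inf_{t\in\mathbb R}\dist(u(t),\mathcal O)=0$.
\item[(ii)] $u$ is one of the breathers (\ref{br}).
\item[(iii)] $u$ is smooth and approaches $\mathcal O$ exponentially fast, with all derivatives, both as $t\to-\infty$ and as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $\Delta_u=\Delta^0$ and $Q(u)=Q^0$ by conservation and continuity. Proposition \ref{P3} gives $u(0)\in\mathcal B$. Then (ii) follows from Proposition \ref{P1} and uniqueness. Proposition \ref{P2} shows that (ii) implies (iii), and (iii) clearly implies (i).
\end{proof}

Thus any periodic wave that emerges from the background must also return to it.

\section{Modulation instability and the criterion for nonlinear stability}

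\subsection{The general criterion}

Put $u_j=u_j^0(1+U_j)$ for $j\le r$ and linearize (\ref{nls}). The components with $j>r$ obey a free Schr\"odinger equation, while
\[
iU_{j,t}+2ik_jU_{j,x}+U_{j,xx}+2\sum_{l\le r}\gamma_l(U_l+\bar U_l)=0 .
\]
We look for modes $U_j=\alpha_je^{i(Kx-\varpi t)}+\bar\beta_je^{-i(Kx-\bar\varpi t)}$. For $K=0$ only $\varpi=0$ occurs. For $K\ne0$ write $\varpi=K(2\chi+K)$. Then
\[
K(\chi-k_j)\alpha_j=-S,\qquad K(\chi+K-k_j)\beta_j=S,\qquad S=\sum_l\gamma_l(\alpha_l+\beta_l).
\]
For nonreal $\chi$ this system has a nonzero solution exactly when (\ref{disp}) holds. So the background has \emph{MI at period $L$} exactly when (\ref{disp}) has a nonreal root for some $K\in\kappa\mathbb Z\setminus\{0\}$. Equivalently, $X\ne\{0\}$.

We call a set $\mathcal A\subset\mathcal H$ \emph{stable} if for every $\varepsilon>0$ there is $\delta>0$ such that $\dist(u(0),\mathcal A)<\delta$ implies $\dist(u(t),\mathcal A)<\varepsilon$ for all $t\in\mathbb R$. Orbital stability of the background means stability of $\mathcal O$.

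\begin{theorem}\label{T2}
For every background (\ref{bg}) and every period $L$, the breather set $\mathcal B$ is stable in $\mathcal H$. If $M$ is definite, it is also stable in the $H^1$ norm.
\end{theorem}

\begin{proof}
Suppose not. Then there are solutions $u^n$, times $t_n$ and $\varepsilon>0$ with
\[
\dist(u^n(0),\mathcal B)\to0,\qquad \dist(u^n(t_n),\mathcal B)\ge\varepsilon .
\]
By the compactness of $\mathcal B$, Proposition \ref{P2} and the conservation laws, $\Delta_{u^n(t_n)}\to\Delta^0$ pointwise and $Q(u^n(t_n))\to Q^0$. In particular $\|u^n(t_n)\|^2\to r$.

Along a subsequence $u^n(t_n)$ converges weakly to some $u^*$. By Section 3.2, $\Delta_{u^*}=\Delta^0$ and $Q(u^*)\le Q^0$. Proposition \ref{P3} gives $u^*\in\mathcal B$, and hence $\|u^*\|^2=r$. The convergence is therefore strong, which is a contradiction.

Now let $M$ be definite and measure distances in $H^1$. The energy
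\[
\mathcal E=\int_0^L\Big(\sum_j\gamma_j|u_{j,x}|^2-V^2\Big)dx
\]
is conserved, and it is constant on $\mathcal B$ by Proposition \ref{P2}. All $\gamma_j$ have the same sign, so the Gagliardo--Nirenberg inequality bounds $u^n(t_n)$ in $H^1$. A subsequence then converges to $u^*\in\mathcal B$ uniformly and weakly in $H^1$. Convergence of the energies gives convergence of $\sum|\gamma_j|\,\|u^n_{j,x}(t_n)\|^2$. So the convergence is strong in $H^1$, again a contradiction.
\end{proof}

Combining this with continuous dependence gives a description valid for all time. A sufficiently small perturbation of the background stays close to some exact breather on every time window of a prescribed length, however late the window lies.

\begin{theorem}\label{T3}
For every background (\ref{bg}) and every period $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is no MI at period $L$.
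\item[(ii)] The background is orbitally stable in $\mathcal H$.
\item[(iii)] Every solution with $\inf_t\dist(u(t),\mathcal O)=0$ lies in $\mathcal O$.
\end{enumerate}
If $M$ is definite, they are also equivalent to orbital stability in $H^1$.
\end{theorem}

\begin{proof}
If (i) holds, then $X=\{0\}$ and $\mathcal B=\mathcal O$. Theorems \ref{T1} and \ref{T2} give all the other statements.

If (i) fails, (\ref{disp}) has a root $\chi$ with $\im\chi<0$ for some $K\in\kappa\mathbb Z\setminus\{0\}$. The line $W$ spanned by $e^{i\chi x}+e^{i(\chi+K)x}$ is admissible. At $t=0$ its $\Gamma$ equals $e^{2|\im\chi|x}$ times a nonconstant periodic function. By Proposition \ref{P1}, $V\not\equiv h$, so this breather does not lie in $\mathcal O$. By Proposition \ref{P2} it approaches $\mathcal O$ in every $C^\ell$ as $t\to-\infty$. Hence all the other statements fail.
\end{proof}

Condition (i) allows multiple real roots of (\ref{disp}) and arbitrary resonances among the linear frequencies.

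\subsection{The background with a single wave number}

The background of \cite{VS} is $ve^{i(kx+\omega t)}$ with $v=(a_1,a_2)^T$ real, so that
\[
h=v^\dagger Mv=aa_1^2+ca_2^2+2a_1a_2\operatorname{Re}b .
\]
We take $k_1=k_2=k$ in the definition of $\mathcal H$.

\begin{corollary}
Let $M\ne0$ and $v\ne0$. For any complex $b$, this background is stable modulo phase if and only if
\[
h\ne0\qquad\text{and}\qquad h\le\pi^2/L^2 .
\]
Nontrivial solutions emerge from it when $h>\pi^2/L^2$, and they are $v$ times the scalar breathers (\ref{br}). When $h=0$ it is unstable although it has no MI.
\end{corollary}

\begin{proof}
For $h\ne0$ we have $r=1$, and (\ref{disp}) reads $(\chi-k+K/2)^2=K^2/4-h$. So there is MI exactly when $\kappa^2<4h$, and Theorems \ref{T1} and \ref{T3} apply.

Let $h=0$. In the linearized equation, $v^\dagger M\delta u$ obeys the free Schr\"odinger equation and forces $\delta u$. Perturbations therefore grow at most linearly in time, and there is no MI.

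To prove instability we choose vectors $v_\pm$ close to $v$ with $v_+^\dagger Mv_-=0$ and $\gamma_+>\gamma_-$, where $\gamma_\pm=v_\pm^\dagger Mv_\pm$. If $Mv\ne0$, take $v_\pm=v\pm\epsilon e$, where $v^\dagger Me=1$ and $e^\dagger Me=0$. If $Mv=0$, take $v$ and $v+\epsilon e$ in the appropriate order, where $e^\dagger Me\ne0$.

Let $\mathbf K$ be the complete elliptic integral. Determine the elliptic parameter $s$ and the number $\beta$ from $\beta=2\mathbf K(s)/L$ and $\beta^2s=\gamma_+-\gamma_-$. The identities $\operatorname{cn}''=(2s\operatorname{sn}^2-1)\operatorname{cn}$ and $\operatorname{sn}''=(2s\operatorname{sn}^2-1-s)\operatorname{sn}$ show that
\begin{equation}\label{beat}
u=e^{i(2\gamma_+-\beta^2)t}\Big(v_+\operatorname{cn}(\beta x|s)+i\,e^{-i\beta^2st}\,v_-\operatorname{sn}(\beta x|s)\Big)
\end{equation}
solves (\ref{cg}). It is antiperiodic, so its Galilean boost with wave number $k-\kappa/2$ lies in $\mathcal H$.

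As $\epsilon\to0$ we have $s\to0$ and $\beta\to\kappa/2$. The boosted initial datum tends to $ve^{ikx}$. At $t=\pi/(\beta^2s)$, however, the boosted solution tends up to a phase to $ve^{i(k-\kappa)x}$. This proves instability.
\end{proof}

So the hypothesis $\gamma_j\ne0$ in Theorem \ref{T3} cannot be dropped. The mechanism in (\ref{beat}) is a beating between two modes, as in \cite{GPT}.

The parameter $\im b$ does not enter the criterion. Nor does it obstruct rogue waves on the line: for $h>0$ and any $b$, the Peregrine solution
\[
u=ve^{2iht}\Big(1-\frac{4(1+4iht)}{1+4hx^2+16h^2t^2}\Big)
\]
satisfies (\ref{cg}), as the reduction in \cite{AZG} implies.

\subsection{Counterflow}

Take $N=r=2$, $\gamma_1=\gamma_2=-g<0$ and $k_1=-k_2=k>0$. With $y=(\chi+K/2)^2$, equation (\ref{disp}) becomes
\[
y^2-2\big(k^2+\tfrac14K^2+g\big)y+\big(k^2-\tfrac14K^2\big)\big(k^2-\tfrac14K^2-2g\big)=0 .
\]
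Its roots are real and have positive sum. So $K$ is unstable exactly when $4k^2-8g<K^2<4k^2$, in agreement with \cite{Bar}. By Theorem \ref{T3}, the counterflow is orbitally stable in $L^2$ and in $H^1$ if and only if no nonzero multiple of $\kappa$ lies in this band. For winding numbers $\pm n$, that is $k=n\kappa$, the condition is
\[
8g\le(4n-1)\kappa^2 .
\]
All sufficiently fast quantized counterflows are therefore nonlinearly stable.

The energy--momentum method does not give this result. Consider the perturbation $U_j=\alpha\cos\kappa x+i\beta\sin\kappa x$ of one component. Add to $-\mathcal E$ a multiple of the momentum, together with the multiples of the masses that make the background a critical point. The Hessian is then a positive multiple of
\[
(\kappa^2+4g)\alpha^2+4\kappa(k_j-k_*)\alpha\beta+\kappa^2\beta^2,
\]
where $k_*$ is set by the multiple of the momentum. If $k^2>g+\kappa^2/4$, this form is indefinite for $j=1$ or $j=2$, whatever the value of $k_*$.

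\section{Conclusion}

We have turned the link between MI and breathers of the CGNLS system into an exact equivalence, for any number of components, any Hermitian coupling and any period. For a background with non-null polarizations, the roots of the algebraic equation (\ref{disp}) decide the nonlinear dynamics. If they are all real, the background is orbitally stable for all time and nothing emerges from it. Otherwise the solutions that emerge are exactly the breathers (\ref{br}). Each of them returns to the background, and every small perturbation stays near this compact family forever.

Our stability proof uses compactness and gives no explicit relation between $\delta$ and $\varepsilon$. For indefinite $M$ it gives stability only in $L^2$. Quantitative bounds, stronger norms in the indefinite case, and localized perturbations on the line are not treated here.

\begin{thebibliography}{99}
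\bibitem{AAT} N. Akhmediev, A. Ankiewicz, M. Taki, Phys. Lett. A 373 (2009) 675.
\bibitem{AK} N. Akhmediev, V. Korneev, Theor. Math. Phys. 69 (1986) 1089.
\bibitem{WZY} D.-S. Wang, D.-J. Zhang, J. Yang, J. Math. Phys. 51 (2010) 023510.
\bibitem{VS} N. Vishnu Priya, M. Senthilvelan, Wave Motion 54 (2015) 125; arXiv:1412.6647.
\bibitem{AZG} A. Agalarov, V. Zhulego, T. Gadzhimuradov, Phys. Rev. E 91 (2015) 042909.
\bibitem{FMMW} M. G. Forest, D. W. McLaughlin, D. J. Muraki, O. C. Wright, J. Nonlinear Sci. 10 (2000) 291.
\bibitem{FSW} M. G. Forest, S.-P. Sheu, O. C. Wright, Phys. Lett. A 266 (2000) 24.
\bibitem{LZ} L. Ling, L.-C. Zhao, Modulational instability and homoclinic orbit solutions in vector nonlinear Schr\"odinger equation, arXiv:1704.00404.
\bibitem{Bar} F. Baronio et al., Phys. Rev. Lett. 113 (2014) 034101; arXiv:1403.3802.
\bibitem{DLS} A. Degasperis, S. Lombardo, M. Sommacal, J. Nonlinear Sci. 28 (2018) 1251.
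\bibitem{AB} J. Adriazola, G. Biondini, On the dispersionless limit of the Manakov system, its Riemann invariants, and the modulational stability of its counterpropagating plane waves, arXiv:2609.26669.
\bibitem{Sun} W.-R. Sun, C. Liu, L. Wang, F. Baronio, Exact vector Akhmediev breathers dominated by a linearly stable frequency, arXiv:2607.10954.
\bibitem{Dong} M. Dong, L. Wang, C. Liu, Recurrent excitations of vector Akhmediev breathers from initial modulations with unequal frequencies, arXiv:2611.41154.
\bibitem{LM} Y. Li, D. W. McLaughlin, Commun. Math. Phys. 162 (1994) 175.
\bibitem{GS} P. G. Grinevich, P. M. Santini, Russian Math. Surveys 74 (2019) 211.
\bibitem{Kor} E. Korotyaev, Spectral theory for periodic vector NLS equations, arXiv:2412.04708.
\bibitem{DR} S. De Bi\`evre, S. Rota Nodari, Orbital stability via the energy-momentum method: the case of higher dimensional symmetry groups, arXiv:1605.02523.
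\bibitem{MS} V. B. Matveev, M. A. Salle, Darboux Transformations and Solitons, Springer, 1991.
\bibitem{SS} J. Sidorenko, W. Strampp, J. Math. Phys. 34 (1993) 1429.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\bibitem{CL} T. Cazenave, P.-L. Lions, Commun. Math. Phys. 85 (1982) 549.
\bibitem{Bou} J. Bourgain, Geom. Funct. Anal. 3 (1993) 107.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem{GPT} B. Gr\'ebert, \'E. Paturel, L. Thomann, Nonlinearity 26 (2013) 1361.
\end{thebibliography}

\end{document}
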